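# Closures of Lie subgroupoids: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk and Mrčun proved that the closure of a transversely complete subgroupoid $H$ of a Hausdorff Lie groupoid $G$ is a Lie subgroupoid. We replace transverse completeness by a homogeneity condition that is necessary and sufficient. The condition involves only individual diffeomorphisms, and assumes no vector fields, completeness, compactness or Hausdorffness of $G$. In the same way we characterize when $G\to G/\bar H$ is a fibre bundle. The proof rests on two results of independent interest. First, a closed equivalence relation on a connected manifold that is preserved by a transitive group of diffeomorphisms is defined by a submersion. Second, a submersion whose germs along any two fibres are isomorphic is locally trivial.

## 1. Introduction

Smooth means $C^\infty$. Manifolds are second countable, and are not assumed Hausdorff unless we say so. Throughout, $G\rightrightarrows M$ is a Lie groupoid with source $s$, target $t$ and Lie algebroid $\mathfrak g$. The base and the source fibres are connected and Hausdorff, so $G$ is connected.

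A *subgroupoid* is a subset of $G$ that contains all units and is closed under products and inverses. It is an *embedded Lie subgroupoid* if it is an embedded submanifold on which $s$ is a submersion.

An equivalence relation on a manifold $N$ is

- *closed* if it is a closed subset of $N\times N$;
- *open* if saturations of open sets are open;
- *regular* if its classes are the fibres of a surjective submersion onto a manifold.

### 1.1. Known results

A subalgebroid $\mathfrak h\subset\mathfrak g$ over $M$ defines a right-invariant foliation $\mathcal F(\mathfrak h)$ of $G$. Moerdijk and Mrčun showed that $\mathfrak h$ integrates to an injectively immersed subgroupoid $H$ exactly when $\mathcal F(\mathfrak h)$ has trivial holonomy [MM, Corollary 2.5]. Their integration procedure has since been extended to singular subalgebroids [Za] and to subalgebroids over submanifolds [dHL].

For closures they obtained a sufficient condition, using Molino's structure theorem [Mo]. A foliation is *transversely complete* if the complete vector fields whose flows preserve it span every tangent space.

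> **Theorem** [MM, Theorem 3.7]. Let $G$ be Hausdorff and $\mathcal F(\mathfrak h)$ transversely complete. Then $\bar H$ is an embedded Lie subgroupoid. If $H$ is embedded, then it is closed and $G\to G/H$ is a locally trivial bundle.

The other relevant results known to me are the following.

- Sussmann [Su] proved that a closed equivalence relation is regular exactly when the vector fields whose flows preserve it act transitively. Complete such fields give a fibre bundle.
- If the automorphisms of a foliation act transitively, then its basic functions define a submersion onto a Hausdorff manifold, and the foliation is strictly simple whenever it is weakly simple [MM2, Theorem 4.3]. This gives "embedded implies closed" for such $\mathcal F(\mathfrak h)$, but does not describe closures of leaves.
- On compact spaces, transitivity of a symmetry group has been exploited for minimal foliated spaces [ÁB], and for a single homeomorphism with transitive smooth centralizer, whose orbit closures form a principal bundle [DWX].
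- Zhang [Zh] extends Molino's theory to regular Riemannian groupoids over a compact base.
- Meigniez [Me] gives topological criteria for a non-proper submersion to be a fibration or a bundle.

### 1.2. New results

Let $\rho\subset N\times N$ be a relation. A family of diffeomorphisms $f_i:U_i\to V_i$ between open subsets of $N$ *respects* $\rho$ if
$$(u,v)\in\rho\iff (f_iu,f_jv)\in\rho\qquad\text{for all } i,j,\ u\in U_i,\ v\in U_j .$$
A single diffeomorphism $f:U\to V$ that respects $\rho$ is a *symmetry*.

**Definition.** The relation $\rho$ is

- *locally homogeneous* if for all $x,y\in N$ there is a symmetry $f$ with $f(x)=y$;
- *weakly homogeneous* if $f$ can always be taken from a family that respects $\rho$ and whose domains cover $N$;
- *homogeneous* if $f$ can always be taken to be a diffeomorphism of $N$.

Nothing is assumed about how $f$ depends on $(x,y)$. Each of the three properties passes from a relation to its closure. A foliation is said to have one of them if the relation "on the same leaf" does.

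For $S\subset G$ put
$$R_S=\{(g,g') : s(g)=s(g'),\ g'g^{-1}\in S\}.$$

**Theorem A.** *Let $H\subset G$ be a subgroupoid. Assume that $H$ is closed, or that $HU$ is open for every open $U\subset G$. (The latter holds for every immersed Lie subgroupoid.) Then $\rho=R_{\bar H}$ is the closure of $R_H$, and:*

*(a) some relatively open subset of $\bar H$ is an embedded Lie subgroupoid if and only if $\rho$ is locally homogeneous;*

*(b) $\bar H$ is an embedded Lie subgroupoid if and only if $\rho$ is weakly homogeneous;*

*(c) $\bar H$ is an embedded Lie subgroupoid and $G\to G/\bar H$ is a locally trivial bundle if and only if $\rho$ is homogeneous.*

We do not assume that $\bar H$ is closed under multiplication. If $G$ is a group, right translations make $\rho$ homogeneous, and we recover Cartan's closed subgroup theorem.

**Corollary B.** *Let $\mathfrak h\subset\mathfrak g$ be a subalgebroid over $M$. Let $H$ be the union of the leaves of $\mathcal F(\mathfrak h)$ through the units, and let $\rho=R_{\bar H}$.*

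1. *Suppose that $\rho$ is homogeneous, or that $\mathcal F(\mathfrak h)$ is weakly homogeneous. Then $\bar H$ is a source-connected embedded Lie subgroupoid, and $H=\bar H$ if $H$ is embedded. In the second case the cosets of $\bar H$ are exactly the leaf closures.*
2. *Suppose that $\mathcal F(\mathfrak h)$ is homogeneous. Then $G$ is Hausdorff, $H$ is an injectively immersed Lie subgroupoid, and the leaf closures are the fibres of the locally trivial bundle $G\to G/\bar H$.*
3. *The hypothesis of (2) holds if $G$ is source-simply connected and the automorphisms of $\mathfrak g$ that preserve $\mathfrak h$ act transitively on $M$.*

A transversely complete foliation of a connected manifold is homogeneous, so Corollary B contains [MM, Theorem 3.7]. Section 7 shows that the conditions in Theorem A are distinct, and that each is strictly weaker than transverse completeness.

Theorem A follows from the next two theorems.

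**Theorem C.** *Let $R$ be an open or a closed equivalence relation on a connected manifold $N$, and let $\rho=\bar R$.*

*(a) $\rho$ is locally homogeneous if and only if it contains a regular equivalence relation as a relatively open subset.*

*(b) $\rho$ is weakly homogeneous if and only if it is a regular equivalence relation.*

*(c) $\rho$ is homogeneous if and only if $N$ is Hausdorff, $\rho$ is regular, and $N\to N/\rho$ is a locally trivial bundle.*

**Theorem D.** *Let $\pi:N\to W$ be a surjective submersion of Hausdorff manifolds. Suppose that for all $w,w'\in W$ there is a diffeomorphism $\varphi:U\to U'$ of neighbourhoods, with $\varphi(w)=w'$, that lifts to a diffeomorphism $\pi^{-1}(U)\to\pi^{-1}(U')$. Then $\pi$ is a locally trivial smooth bundle.*

The new content lies in the implications from homogeneity to smoothness and to local triviality. They remove the flows from Sussmann's theorem, from Molino's fibration theorem, and from [MM, Theorem 3.7]. The symmetry groups here are in general infinite-dimensional, so Lie theory does not supply such flows.

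### 1.3. Tools

We use three known theorems.

**Homogeneous sets** ([RSS] for $C^1$; [Wi, Theorem B and its corollary] for $C^k$). Let $S$ be a locally compact subset of a Hausdorff manifold. Suppose that for all $p,q\in S$ there is a diffeomorphism $f:U\to U'$ of ambient neighbourhoods with $f(p)=q$ and $f(U\cap S)=U'\cap S$. Then $S$ is a smooth embedded submanifold.

**Godement's criterion** [Se]. An equivalence relation $R$ is regular if and only if it is an embedded submanifold of $N\times N$ and $\mathrm{pr}_1:R\to N$ is a submersion. The quotient is then Hausdorff if and only if $R$ is closed.

**Lusin–Sierpiński** [Ke, Theorem 21.6]. Analytic subsets of Polish spaces have the Baire property.

## 2. Generic points

In Sections 2–4, $N$, $R$ and $\rho$ are as in Theorem C, and $n=\dim N$. The relation $\rho$ is closed, reflexive and symmetric. Write $\rho(x)=\{y:(x,y)\in\rho\}$. Part (i) of the following lemma is Fort's argument [Fo].

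**Lemma 2.1.** *There is a comeagre set $N_0\subset N$ such that every $x\in N_0$ satisfies:*

*(i) if $\rho(x)$ meets an open set $V$, then so does $\rho(x')$ for all $x'$ near $x$;*

*(ii) $\rho(x)=\overline{R(x)}$;*

*(iii) any two points of $\rho(x)$ are $\rho$-related.*

*Moreover, if $T$ is the set of all points satisfying (iii), then $\rho\cap(T\times N)$ is dense in $\rho$.*

*Proof.* Take countably many compact coordinate balls $C$ that provide arbitrarily small neighbourhoods of every point. Each set $\{x:\rho(x)\cap C\neq\emptyset\}$ is closed, so its boundary is nowhere dense. Points outside all these boundaries satisfy (i).

If $R$ is closed, the other assertions are trivial, so let $R$ be open. For $V$ in a countable basis, the saturation $R(V)$ is open, so its boundary is nowhere dense. Let $x$ avoid all these boundaries. If $V$ meets $\rho(x)$, then $x\in\overline{R(V)}$. Hence $x\in R(V)$, that is, $V$ meets $R(x)$. This proves (ii), and (iii) follows by taking the closure of $R(x)\times R(x)\subset R$.

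Finally, if an open set $U\times V$ meets $\rho$, then $U\cap R(V)$ is open and nonempty, so it meets $N_0\subset T$. ∎

## 3. Local homogeneity

Call a chart $U\cong\mathbb R^d\times\mathbb R^{n-d}$ *flat* if two points of $U$ are $\rho$-related exactly when their second coordinates agree.

**Proposition 3.1.** *If $\rho$ is locally homogeneous, then $N$ is covered by flat charts, all with the same $d$.*

*Proof.* By local homogeneity it suffices to find one flat chart.

**Step 1: $\rho$ is an equivalence relation on some ball.** Identify a chart with $\mathbb R^n$ so that $0\in N_0$. For each $x\in\mathbb R^n$ choose a symmetry $f_x$ with $f_x(0)=x$. Let $B_m$ be the closed ball of radius $1/m$ about $0$. There is an integer $m=m(x)$ such that $f_x$ restricts to an $m$-bi-Lipschitz map $B_m\to\mathbb R^n$ whose image contains the ball of radius $m^{-2}$ about $x$.

By Baire's theorem, for some $m$ the set $A=\{x:m(x)=m\}$ is dense in an open ball $O$. Shrink $O$ so that $\operatorname{diam}O<m^{-2}$. We claim:

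> **(L)** If $y,z\in O$, $(y,z)\in\rho$ and $y_k\to y$, then along a subsequence there are $z_k\to z$ with $(y_k,z_k)\in\rho$.

Choose $x_k\in A\cap O$ with $x_k\to y$, and put $f_k=f_{x_k}$. Then $O\subset f_k(B_m)$. By the Lipschitz bound, $a_k=f_k^{-1}(y)$ and $b_k=f_k^{-1}(y_k)$ tend to $0$. The points $c_k=f_k^{-1}(z)$ satisfy $|c_k|\le m\operatorname{diam}O<1/m$. So along a subsequence they converge to a point $c\in\operatorname{int}B_m$.

Since $(a_k,c_k)\in\rho$, we have $(0,c)\in\rho$. Lemma 2.1(i) gives $c'_k\to c$ with $(b_k,c'_k)\in\rho$. Put $z_k=f_k(c_k')$. Then $(y_k,z_k)\in\rho$ and $|z_k-z|\le m|c'_k-c_k|\to0$. This proves (L).

Now let $y\in O$ and $z,z'\in\rho(y)\cap O$. Apply (L) to both $z$ and $z'$, with $y_k\in N_0$. Lemma 2.1(iii) gives $(z_k,z'_k)\in\rho$, so $(z,z')\in\rho$. Thus $\rho_O=\rho\cap(O\times O)$ is a closed, locally homogeneous equivalence relation on $O$.

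**Step 2: the classes are submanifolds.** Each class is closed in $O$. A symmetry taking $y$ to $z$ takes the germ of $\rho_O(y)$ at $y$ to the germ of $\rho_O(z)$ at $z$. By the theorem on homogeneous sets, all classes are smooth submanifolds, and they have a common dimension $d$. Put $E_x=T_x\rho_O(x)$. Symmetries preserve the plane field $E$.

**Step 3: $E$ is continuous.** For a $d$-plane $\Pi$ and $\varepsilon>0$, let
$$C(\Pi,\varepsilon)=\{v:\operatorname{dist}(v,\Pi)\le\varepsilon|v|\},$$
$$A(\Pi,\varepsilon,k)=\{x\in O:\ y-x\in C(\Pi,\varepsilon)\text{ for all }y\in\rho_O(x)\text{ with }|y-x|<1/k\}.$$
By (L), the sets $A(\Pi,\varepsilon,k)$ are closed in $O$.

Fix $\varepsilon$. As $k$ ranges over the positive integers and $\Pi$ over a countable dense set of planes, these sets cover $O$, by Step 2. Hence the union $O_\varepsilon$ of their interiors is open and dense in $O$. On $A(\Pi,\varepsilon,k)$ we have $E_x\subset C(\Pi,\varepsilon)$, so $E_x$ is within distance $O(\varepsilon)$ of $\Pi$. Therefore $E$ is continuous at each point of the nonempty set $\bigcap_jO_{1/j}$. By local homogeneity it is continuous everywhere.

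**Step 4: $E$ is smooth and integrable.** We use a graph argument that also appears in [DWX]. The graph of $E$ is closed in $O\times\mathrm{Gr}_d(\mathbb R^n)$. For each symmetry $f$, the map $(x,\Pi)\mapsto(fx,df_x\Pi)$ preserves the graph, and these maps act transitively on it. So the graph is a smooth submanifold.

Its projection to $O$ is a smooth homeomorphism, which has a regular point by Sard's theorem. Thus $E$ is smooth near one point, and hence everywhere. Every point lies on an integral manifold of $E$, namely its class, so $E$ is integrable.

Each plaque of the resulting foliation is connected, and is partitioned into open subsets by the classes. So each plaque lies in a single class.

**Step 5: a flat chart.** Choose $x$ in the interior of some $A(\Pi,\frac12,k)$. Let $S\subset A(\Pi,\frac12,k)$ be an open disc about $x$ in $x+\Pi^\perp$, of diameter less than $1/k$. Since $\Pi^\perp\cap C(\Pi,\frac12)=0$, the disc $S$ is transverse to $E$, and no two distinct points of $S$ are related. A foliation chart at $x$ in which every plaque meets $S$ is therefore flat. ∎

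**Proof of Theorem C(a).** Suppose that a regular equivalence relation is open in $\rho$. It agrees with $\rho$ near the diagonal, so the normal form for submersions gives flat charts. Hence $\rho$ is locally homogeneous.

Conversely, let $\rho$ be locally homogeneous. In any flat chart, the plaque through $x$ has the same germ at $x$ as $\rho(x)$. So the flat charts define a foliation $\mathcal E$ of $N$. Let $R'$ be its leaf relation.

Let $\phi$ be a translation of a flat chart $U$ along $\mathbb R^d$. We claim that
$$(v,z)\in\rho\iff(\phi v,z)\in\rho\qquad(v\in U,\ z\in N).\tag{1}$$
If $v\in T$, the forward implication holds because $z$ and $\phi v$ both lie in $\rho(v)$. It then holds for all $v$, by the density statement of Lemma 2.1 and the closedness of $\rho$. Applying this to $\phi^{-1}$ gives the reverse implication.

Let $(x,y)\in R'$. By composing such translations we obtain a diffeomorphism $\phi$, defined near $y$, that sends $y$ to $x$, keeps each point in its leaf, and satisfies (1). Near $(y,y)$, the set $\rho$ is a submanifold contained in $R'$ on which $\mathrm{pr}_1$ is a submersion. Applying $\phi\times\mathrm{id}$ shows that $(x,y)\in\rho$ and that the same is true near $(x,y)$. So $R'$ is open in $\rho$, and it is regular by Godement's criterion. ∎

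## 4. Weak homogeneity

**Proof of Theorem C(b).** Suppose first that $\rho$ is defined by a surjective submersion $\pi:N\to W$. Then $W$ is connected and Hausdorff. So, given $x,y\in N$, some diffeomorphism $\varphi$ of $W$ sends $\pi(x)$ to $\pi(y)$. Near each point of $N$ it lifts to a local diffeomorphism, and near $x$ we may choose the lift to send $x$ to $y$. These lifts form a family that respects $\rho$.

Conversely, let $\rho$ be weakly homogeneous.

**Step 1: $\rho$ is an open equivalence relation.** Given $x$, take a family $(f_i)$ that respects $\rho$, whose domains cover $N$, and with $f_0(x)\in N_0$.

If $a,b\in\rho(x)$, then $f_ia,f_jb\in\rho(f_0x)$ for suitable $i,j$. These two points are related by Lemma 2.1(iii), so $(a,b)\in\rho$.

If an open set $V\subset U_j$ meets $\rho(x)$, then $f_j(V)$ meets $\rho(f_0x)$. By Lemma 2.1(i) it meets $\rho(f_0x')$ for $x'$ near $x$, so $V$ meets $\rho(x')$. This completes Step 1.

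It follows that for any flat charts $U,U'$,
$$\rho\cap(U\times U')=\{((a,u),(b,h(u))):a,b\in\mathbb R^d,\ u\in\operatorname{dom}h\},\tag{2}$$
where $h$ is a homeomorphism between open subsets of $\mathbb R^{n-d}$. Thus $\rho$ is a topological manifold of dimension $n+d$. Its smoothness does not follow from part (a), because its classes may be disconnected.

Say that $p,p'\in\rho$ have the same *type* if some product $f\times g$ of local diffeomorphisms takes $p$ to $p'$ and the germ of $\rho$ at $p$ to its germ at $p'$. Fix a type $\tau\subset\rho$. Weak homogeneity gives $\mathrm{pr}_1(\tau)=N$.

**Step 2: $\tau$ is analytic in each product of charts.** Fix $(x,y)\in\tau$, compact coordinate balls $B,B'$ centred at $x,y$, and two target charts. Consider the pairs $(f,g)$ of embeddings of $B,B'$ into these charts such that
$$(u,v)\in\rho\iff(fu,gv)\in\rho\qquad\text{on }B\times B'.$$
The forward implication is a closed condition on $(f,g)$. The reverse implication is a countable intersection of open conditions, since $(B\times B')\setminus\rho$ is $\sigma$-compact. So these pairs form a $G_\delta$ subset of the Polish space $C^\infty(B,\mathbb R^n)\times C^\infty(B',\mathbb R^n)$. The type $\tau$ is a countable union of images of such sets under evaluation at $(x,y)$.

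**Step 3: $\tau$ is open in $\rho$.** Translations along plaques preserve types. So in the coordinates $(a,u,b)$ of (2), $\tau$ has the form $\mathbb R^d\times A\times\mathbb R^d$ with $A$ analytic. Countably many products of flat charts cover $\rho$, and $\mathrm{pr}_1(\tau)=N$, so one of these sets $A$ is not meagre. Having the Baire property, it is comeagre in some nonempty open set.

Thus $\tau$ is comeagre in a neighbourhood, in $\rho$, of one of its points. By the definition of type, the same holds at each of its points. This applies to every type.

Suppose that $\tau$ is comeagre in an open set $\Omega\subset\rho$, and that $p'\in\Omega$ has type $\tau'$. Then $\tau$ and $\tau'$ are both comeagre near $p'$. So they meet, and $\tau'=\tau$. Hence $\Omega\subset\tau$, and $\tau$ is open.

**Step 4: conclusion.** Being open in $\rho$, the type $\tau$ is locally compact. The theorem on homogeneous sets, applied in charts, shows that it is a smooth submanifold of $N\times N$. The surjection $\mathrm{pr}_1:\tau\to N$ has a regular point by Sard's theorem. Product diffeomorphisms preserve regular points of $\mathrm{pr}_1$, so every point of $\tau$ is regular. The types cover $\rho$, so Godement's criterion applies. ∎

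## 5. Homogeneous submersions

In this section we prove Theorem D. The two obstructions excluded in Lemma 5.1 are analogues of Meigniez's vanishing and emerging cycles, and our use of compact vertical domains also follows [Me]. The new point is that both obstructions can be confined to meagre invariant subsets of the base.

The statement is local in $W$, so assume $W=\mathbb R^m$ with $m\geq1$. Write $N_w=\pi^{-1}(w)$.

### 5.1. Spaces of embeddings

Embed $N$ in $W\times\mathbb R^l$ over $W$. The normal bundles of the fibres give a tubular neighbourhood of $N$, with a smooth retraction $r$ onto $N$ that preserves the $W$-coordinate.

Let $K$ be a compact manifold, possibly with boundary, of the same dimension as the fibres. Let $V=C^\infty(K,\mathbb R^l)$, a separable Fréchet space, and put
$$X=\{(w,e)\in W\times V: e\text{ is an embedding of }K\text{ in }N_w\}.$$
The pairs $(w,e)$ for which $r(w,e(\cdot))$ is defined and is an embedding form an open set $\Omega\subset W\times V$. Composition with $r$ retracts $\Omega$ onto $X$ over $W$. We denote this retraction by $r$ too.

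A continuous map from a closed subset of a metric space into $V$ extends continuously to the whole space [Du]. Applying $r$ gives:

> **(E)** Let $Z$ be a compact metric space, $Z_0\subset Z$ closed, and $b:Z\to W$ continuous. Every lift $Z_0\to X$ of $b|_{Z_0}$ extends to a lift of $b$ on a neighbourhood of $Z_0$.

Let $P$ be a closed disc of any dimension $\ge0$, and let $Q=\partial P$. A *datum* over a set $U\subset W$ is a continuous map $q:Q\times U\to X$ over $U$. A *filling* of $q$ over $U'\subset U$ is a continuous map $f:P\times U'\to X$ over $U'$ that extends $q$.

Let $U$ be open. Let $\mathcal S(q)_w$ be the set of homotopy classes rel $Q$ of fillings over the point $w$. A filling $f$ over an open set defines a section $[f]$ of $\mathcal S(q)=\bigsqcup_w\mathcal S(q)_w$.

By (E), every class lies on such a section. Applying (E) to a homotopy shows that two such sections that agree at a point agree near it. So these sections make $\mathcal S(q)\to U$ an étale space. From now on, sections of $\mathcal S(q)$ are understood to be continuous.

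We need two countability facts.

**(C1)** *$\mathcal S(q)$ is covered by countably many sections $[f_i]$.*

Extend the $V$-component of $q$ to a map $\hat q:P\times U\to V$ by coning. Choose a dense sequence $(b_i)$ in $\{b\in C(P,V):b|_Q=0\}$. Put $f_i=r(\hat q+b_i)$, over the open set of $w$ where this is defined on all of $P$. Any filling over a point $w$ is as close as we like to some $\hat q(\cdot,w)+b_i$. The straight-line homotopy, followed by $r$, shows that it has the class of $f_i$.

**(C2)** *There are countably many data $q_j$ such that, for every datum $q$, the space $\mathcal S(q)$ is isomorphic to some $\mathcal S(q_j)$ over a neighbourhood of any given point.*

Choose a dense sequence $(a_j)$ in $C(Q,V)$. Put $q_j(y,w)=r(w,a_j(y))$, over the open set of $w$ where this is defined on all of $Q$. Near a given $w$, any datum $q$ is homotopic to some $q_j$ by a straight-line homotopy followed by $r$. Attaching this homotopy to fillings as a collar gives the isomorphism.

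**Lemma 5.1.** *For every datum $q$ over an open set $U$, every path in $U$ lifts to $\mathcal S(q)$ with any prescribed initial point.*

*Proof.* The lifts of the maps $\varphi$ in Theorem D act on embeddings by composition. So they transport data, fillings and sections. Since the maps $\varphi$ act transitively, a meagre subset of $W$ that is invariant under them is empty. We use this twice.

*Uniqueness of continuation.* Call $w$ a *branch point* if, for some datum near $w$, there are two sections near $w$ that differ at $w$ but agree at points arbitrarily close to $w$. The set of branch points is invariant. By (C1) and (C2), it lies in the union of the boundaries of countably many open sets of the form $\{[f_i]=[f_{i'}]\}$. So it is meagre, and hence empty.

Consequently, two sections over a connected open set that agree at one point are equal.

*Existence of continuation.* Let $q$ be a datum over $U$. Let $B$ be an open Euclidean ball with $\bar B\subset U$, let $\sigma$ be a section over $B$, and let $w\in\partial B$. Say that $\sigma$ *continues at $w$* if some section over a ball $B_w$ centred at $w$ agrees with $\sigma$ at a point of $B\cap B_w$. The two then agree on all of this convex set.

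Call $w$ an *obstruction point* if there are $q,B,\sigma$ as above such that $\sigma$ does not continue at $w$. In this situation $B$ may be replaced by any smaller ball that is internally tangent to it at $w$.

The set of obstruction points is invariant. Indeed, shrink $B$ so that $\bar B$ lies in the domain of $\varphi$. Then $\varphi(B)$ has smooth boundary, so it contains a Euclidean ball with $\varphi(w)$ on its boundary. Restrict the transported section to that ball. A continuation of it at $\varphi(w)$ would pull back to a continuation of $\sigma$ at $w$.

The set of obstruction points is also meagre. By (C2), after shrinking $B$ we may assume $q=q_j$. By (C1), $\sigma=[f_i]$ on some rational ball $B_0\subset B$. Let $Z$ be the set of obstruction points that have a witness with given $(j,i,B_0)$.

Take $w,w'\in Z$, with witnesses $(B,\sigma)$ and $(B',\sigma')$. Then $\sigma=\sigma'$ on $B_0$, and hence on $B\cap B'$. If $w'$ belonged to $B$, then $\sigma$ would continue $\sigma'$ at $w'$. Therefore $Z\cap B=\emptyset$. So every point of $Z$ lies in the closure of an open set disjoint from $Z$, which means that $Z$ is nowhere dense. There are only countably many such sets $Z$. Hence there are no obstruction points.

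*Conclusion.* Let $\sigma$ be a section over a ball $B$ with $\bar B\subset U$. It continues at every boundary point. If two of the balls $B_w,B_{w'}$ with $w\neq w'$ meet, their intersection contains an interior point of the segment $[w,w']$, and this point lies in $B$. So the continuations agree with each other, and $\sigma$ extends to a larger concentric ball.

It follows that any element of $\mathcal S(q)_w$ extends to a section over any ball centred at $w$ and contained in $U$. A compact path has positive distance from $W\setminus U$, so it lifts in finitely many steps. ∎

### 5.2. Extension over boxes

A *box* in $\mathbb R^m$ is a product of compact intervals, some of which may be points. A *slice* of a box is obtained by fixing some of the coordinates.

**Lemma 5.2.** *Let $q$ be a datum over a box $D$. Every filling $f$ of $q$ over a slice $D'$ extends to a filling over $D$.*

*Proof.* We use induction on $\dim D$, for all discs $P$ at once. By passing through an intermediate slice, we may assume that $D=D_0\times J$ and $D'=D_0\times\{t_0\}$, where $J$ is an interval.

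By (E), extend $q$ to a neighbourhood of $D$. Fix $v\in D_0$ and put $w_t=(v,t)$. By Lemma 5.1, the path $w_t$ lifts to a path $c_t$ in $\mathcal S(q)$ such that $c_{t_0}$ is the class of $f$ at $w_{t_0}$.

The induction hypothesis, applied to the discs $P$ and $P\times[0,1]$, gives two facts.

- Each $c_t$ is represented by a filling over $D_0\times\{t\}$.
- Any two such fillings representing $c_t$ are homotopic through fillings.

By (E), a filling over $D_0\times\{t\}$ that represents $c_t$ extends to a neighbourhood of that slice. The extension represents $c_{t'}$ for $t'$ near $t$. So $J$ has a finite subdivision, with $t_0$ as a vertex, such that for each subinterval $J'$ there is a filling over $D_0\times J'$ representing $c_t$ for all $t\in J'$.

Let $g$ be such a filling for the subinterval $[t_0,t_1]$. Choose a homotopy $h_\lambda$ of fillings over $D'$ from $h_0=f$ to $h_1=g|_{D'}$. By (E), it extends to a homotopy of fillings over $D_0\times[t_0,t_0+\varepsilon]$ with $h_1=g$. Over $D_0\times\{t\}$, for $t_0\le t\le t_0+\varepsilon$, replace $g$ by $h_{(t-t_0)/\varepsilon}$.

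This extends $f$ over $D_0\times[t_0,t_1]$, and the extension still represents $c_t$. Repeat the argument on the remaining subintervals, on both sides of $t_0$. ∎

A *tube* over a box $D$ is a smooth map $e:K\times D\to N$ such that each $e_w=e(\cdot,w)$ is an embedding into $N_w$. Here $K$ is any compact manifold as above.

**Lemma 5.3.** *Let $D'$ be a slice of a box $D$.*

1. *Every tube over $D'$ extends to a tube over $D$.*
2. *Two tubes $K\times D\to N$ that agree over $D'$ are joined by a smooth isotopy of tubes that is fixed over $D'$.*

*Proof.* Lemma 5.2, with $P$ a point or an interval, gives solutions that are continuous in the parameters. Regard them as $V$-valued maps, and approximate them uniformly by smooth maps using a partition of unity in the parameters.

On the set where the values are prescribed, the error $g$ is smooth and small. Let $p:D\to D'$ be the projection. Extend the error by $g(pw)$ in case 1, and in case 2 by
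$$g(pw,\lambda)+(1-\lambda)\big(g(w,0)-g(pw,0)\big)+\lambda\big(g(w,1)-g(pw,1)\big).$$
Correct the approximation by this extension, and then apply $r$. ∎

### 5.3. Engulfing

A tube $e$ over $D$ *engulfs* a compact set $C\subset N$ if
$$C\cap\pi^{-1}(D)\subset e(\operatorname{int}K\times D).$$
The same definition makes sense for continuous sections $D\to X$. By the inverse function theorem and compactness, engulfing is stable under small perturbations of the section.

**Lemma 5.4.** *For every box $D$ and every compact set $C\subset N$, some tube over $D$ engulfs $C$.*

*Proof.* We use induction on $\dim D$. For $w\in D$, choose a compact smooth domain $K\subset N_w$ whose interior contains $C\cap N_w$. Extend its inclusion to a tube over $D$. This tube engulfs $C$ over a neighbourhood of $w$. This settles dimension $0$. In general it shows that $C$ can be engulfed over each cell of a sufficiently fine grid in $D$.

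The cells can be assembled into rows, then into slabs, and so on. So it suffices to treat the following situation: $D=D_1\cup D_2$, the boxes $D_1$ and $D_2$ meet in a common facet $D'$, and there are tubes $e_i:K_i\times D_i\to N$ that engulf $C$.

By induction, some tube over $D'$ engulfs the images of both $e_1$ and $e_2$. Extend it to a tube $e:K\times D\to N$. Let $p:D\to D'$ be the projection, and define tubes $f_i:K_i\times D_i\to N$ by
$$(f_i)_w=e_w\circ(e_{pw})^{-1}\circ(e_i)_{pw}.$$
Then $e$ engulfs the image of $f_i$, and $f_i=e_i$ over $D'$. By Lemma 5.3, there is an isotopy of tubes from $f_i$ to $e_i$ that is fixed over $D'$.

The velocity of this isotopy is vertical, and it extends to a compactly supported time-dependent vertical vector field on $N$. We can make the extension vanish over $D'$: if $D'$ is given by $w_j=c$, divide the velocity by $w_j-c$, extend it, and multiply back. The time-one map $\Psi_i$ of this field preserves each fibre, is the identity over $D'$, and satisfies $\Psi_i\circ f_i=e_i$.

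Therefore $\Psi_i\circ e$ engulfs $C$ over $D_i$. These two tubes agree over $D'$, so together they form a continuous section $D\to X$ that engulfs $C$. A close smooth approximation is the required tube. ∎

**Proof of Theorem D.** Let $D$ be a cube centred at a given point of $W$. By Lemma 5.4, there are tubes $e_j:K_j\times D\to N$ whose images $T_j$ exhaust $\pi^{-1}(D)$, and such that $e_{j+1}$ engulfs $T_j$.

In $\pi^{-1}(\operatorname{int}D)$, the frontier of $T_j$ is the hypersurface $\Sigma_j=e_j(\partial K_j\times\operatorname{int}D)$. These hypersurfaces are closed, disjoint and locally finite, and $\pi$ is a submersion on each of them. A partition of unity gives an Ehresmann connection on $\pi^{-1}(\operatorname{int}D)$ that is tangent to all of them.

As in [dH], this connection is complete. Indeed, a horizontal lift that starts in the interior of $T_j$ cannot cross $\Sigma_j$, so it stays in the compact set $T_j$. Parallel transport along rays from the centre now trivializes $\pi$ over $\operatorname{int}D$. ∎

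**Proof of Theorem C(c).** Let $\rho$ be homogeneous. Lemma 2.1(ii), applied to the equality relation, gives a point of $N$ that can be separated from every other point. Diffeomorphisms act transitively on $N$, so $N$ is Hausdorff. By part (b), $N\to N/\rho$ is a submersion onto a Hausdorff manifold. The diffeomorphisms that preserve $\rho$ descend to a transitive group of diffeomorphisms of $N/\rho$. So Theorem D applies.

Conversely, let $N\to W$ be a bundle of Hausdorff manifolds, with a local trivialization $U\times F$. Consider the vector fields $(\xi(w),0)$ and $(0,\beta(w)\eta)$. Here $\xi$ and the function $\beta$ are compactly supported on $U$, and $\eta$ is a compactly supported vector field on $F$. These fields are complete, their flows preserve $\rho$, and they span the tangent spaces over $U$. So the group of diffeomorphisms preserving $\rho$ has open orbits. Since $N$ is connected, it is transitive. ∎

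## 6. Groupoids

The following lemma is essentially [MM, Proposition 3.2].

**Lemma 6.1.** *The map $L\mapsto R_L$ is a bijection from the embedded Lie subgroupoids of $G$ to the regular, right-invariant equivalence relations on $G$ whose classes lie in source fibres.*

*Proof.* The map $\delta(g,g')=g'g^{-1}$ is a submersion from the closed submanifold $\{s(g)=s(g')\}$ of $G\times G$ onto $G$. If $L$ is an embedded Lie subgroupoid, then $R_L=\delta^{-1}(L)$ is a submanifold. Its first projection is the pull-back of $s|_L$ along $t$, so it is a submersion. Hence $R_L$ is regular.

Conversely, let $R'$ be a relation as in the statement, with quotient map $\pi$. Put $L=\{g:(1_{s(g)},g)\in R'\}$. Right invariance gives $R'=R_L$, and $L$ is a subgroupoid because $R'$ is an equivalence relation.

Write $s=\bar s\circ\pi$. The map $\sigma(x)=\pi(1_x)$ is a smooth section of $\bar s$, hence an embedding. So $L=\pi^{-1}(\sigma(M))$ is an embedded submanifold, and $s|_L=\sigma^{-1}\circ\pi|_L$ is a submersion. ∎

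**Proof of Theorem A.** The map $\delta$ is continuous and open, and its domain is closed in $G\times G$. Hence
$$\overline{R_H}=\delta^{-1}(\bar H)=\rho.$$
The $R_H$-saturation of a set $U$ is $HU$, so $R_H$ is closed or open. Thus Theorem C applies.

Part (b) follows from Theorem C(b) and Lemma 6.1.

Part (c) follows in the same way from Theorem C(c). Note that if $G\to G/\bar H$ is locally trivial, then $G$ is Hausdorff, because both the base and the fibres are.

For (a), suppose that an embedded Lie subgroupoid $L$ is open in $\bar H$. Then $R_L$ is regular and open in $\rho$, so $\rho$ is locally homogeneous.

Conversely, let $\rho$ be locally homogeneous. Take $\mathcal E$ and $R'$ from the proof of Theorem C(a). The tangent space to $\mathcal E$ at $g$ is $T_g\rho(g)$. So $\mathcal E$ is tangent to the source fibres, and it is right-invariant because $\rho$ is. Lemma 6.1 gives $R'=R_L$ for an embedded Lie subgroupoid $L$. Since $R'$ is open in $\rho$, the subgroupoid $L$ is open in $\bar H$. ∎

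**Proof of Corollary B.** By right invariance, $H$ is a subgroupoid and $R_H$ is the leaf relation of $\mathcal F(\mathfrak h)$. Leaf relations are open, so Theorem A applies.

(1) In both cases $\rho$ is weakly homogeneous, so $\bar H$ is an embedded Lie subgroupoid. By Lemma 2.1(ii), there is a point $g_0$ whose $\rho$-class is the closure of its leaf, and is therefore connected. If $\rho$ is homogeneous, all classes are homeomorphic to this one.

Suppose instead that $R_H$ is weakly homogeneous. Given $g$, take a family $(f_i)$ that respects $R_H$, whose domains cover $G$, and with $f_0(g)=g_0$. If an open set $V\subset U_j$ meets $\rho(g)$, then $f_j(V)$ meets $\rho(g_0)$. So $f_j(V)$ meets the leaf of $g_0$, and hence $V$ meets the leaf of $g$. Thus $\rho(g)$ is the closure of the leaf of $g$.

In both cases the classes of $\rho$ are connected, so $\bar H$ is source-connected.

If $H$ is embedded, then it is locally closed, and hence open in $\bar H$. The leaves then partition each connected $\rho$-class into open subsets. So $R_H=\rho$ and $H=\bar H$.

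(2) Theorem C(c) and part (1) give Hausdorffness and the bundle of leaf closures. Every foliation of a Hausdorff manifold has a leaf without holonomy [EMT]. By homogeneity, no leaf has holonomy. So $H$ is an injectively immersed Lie subgroupoid by [MM, Corollary 2.5].

(3) Since $G$ is source-simply connected, automorphisms of $\mathfrak g$ integrate to automorphisms of $G$ [MX]. Those that preserve $\mathfrak h$ preserve $\mathcal F(\mathfrak h)$, and by hypothesis they act transitively on the units.

Compactly supported sections of $\mathfrak g$ give complete left-invariant vector fields. Their flows are right translations by bisections, so they preserve $\mathcal F(\mathfrak h)$. These fields span the tangent spaces of the connected target fibres. Hence every arrow can be moved to a unit by a diffeomorphism preserving $\mathcal F(\mathfrak h)$. ∎

## 7. Sharpness

In the examples, $G=M\times M$ and $\mathfrak h$ is the tangent bundle of a foliation of $M$ without holonomy. So $H$ is an immersed Lie subgroupoid, as in [MM]. Foliate $\mathbb T^3$ by the dense planes tangent to $\ker(d\theta_1+a\,d\theta_2+b\,d\theta_3)$, where $1,a,b$ are rationally independent. Foliate $\mathbb T^3\times\mathbb R$ by these planes in each level.

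**Example 7.1: condition (c) is strictly weaker than transverse completeness.** Let $M=(\mathbb T^3\setminus\{\mathrm{pt}\})\times\mathbb R$. Then $\bar H$ consists of the pairs with equal $\mathbb R$-coordinate, and $\rho$ is homogeneous. Some leaves are planes and others are punctured planes, so $\mathcal F(\mathfrak h)$ is not transversely complete.

**Example 7.2: condition (b) is strictly weaker than (c).** Let $M=(\mathbb T^3\times\mathbb R)\setminus\{\mathrm{pt}\}$. A translation of $\mathbb T^3\times\mathbb R$ maps every point of $M$ into $M$, with at most one exception. Near the exceptional point, follow it by a small translation along the leaves. This gives a family that respects the leaf relation and whose domains cover $M$. Taking products with diffeomorphisms of $M$ shows that $\mathcal F(\mathfrak h)$ is weakly homogeneous. However, $G\to G/\bar H$ has both compact and non-compact fibres, so it is not a bundle.

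**Example 7.3: condition (a) is strictly weaker than (b).** In [MM, Example 3.6], $H$ is embedded, so it is open in $\bar H$ and (a) holds. But $\bar H$ is not a Lie subgroupoid.

**Example 7.4: symmetries of finite smoothness do not suffice.** We use the classical construction of a smooth coboundary with a non-smooth transfer function (compare [Fu]). Fix an integer $r\ge1$ and a Liouville number $\alpha$. Choose nonzero $k_j\in\mathbb Z^2$ with $|k_{j+1}|\ge2|k_j|$ and $|k_j\cdot(1,\alpha)|\le|k_j|^{-j}$. Put
$$u(\theta)=\sum_j|k_j|^{-r-1/2}\cos(2\pi k_j\cdot\theta),\qquad\theta\in\mathbb T^2 .$$
The Fourier coefficients show that $u$ is $C^r$ but not $C^{r+1}$, while $\psi=(\partial_1+\alpha\partial_2)u$ is smooth.

Foliate $M=\mathbb T^2\times\mathbb R$ by the orbits of $\partial_1+\alpha\partial_2+\psi\,\partial_z$. The $C^r$ diffeomorphism $(\theta,z)\mapsto(\theta,z-u(\theta))$ takes this foliation to a linear one. So the $C^r$ diffeomorphisms preserving $\mathcal F(\mathfrak h)$ act transitively on $G$. Nevertheless,
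$$\bar H=\{z-u(\theta)=z'-u(\theta')\}$$
is not a $C^{r+1}$ submanifold.

**Remark.** Theorem C(c) and its proof show that a homogeneous foliation with closed leaves is transversely complete. I do not know whether this holds for every homogeneous foliation. In particular, I make no claim about Molino's further conclusion that the foliation induced on each leaf closure is a Lie foliation.

## References

- [ÁB] J. A. Álvarez López, R. Barral Lijó, *Molino's description and foliated homogeneity*, arXiv:1610.07682.
- [DWX] D. Damjanović, A. Wilkinson, D. Xu, *Transitive centralizer and fibered partially hyperbolic systems*, arXiv:2303.17739.
- [dH] M. del Hoyo, *Complete connections on fiber bundles*, arXiv:1512.03847.
- [dHL] M. del Hoyo, D. López Garcia, *On Hausdorff integrations of Lie algebroids*, arXiv:2003.14364.
- [Du] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.
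- [EMT] D. B. A. Epstein, K. C. Millett, D. Tischler, *Leaves without holonomy*, J. London Math. Soc. 16 (1977), 548–552.
- [Fo] M. K. Fort, *Points of continuity of semi-continuous functions*, Publ. Math. Debrecen 2 (1951), 100–102.
- [Fu] H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961), 573–601.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [MX] K. C. H. Mackenzie, P. Xu, *Integration of Lie bialgebroids*, Topology 39 (2000), 445–467.
- [Me] G. Meigniez, *Submersions, fibrations and bundles*, Trans. Amer. Math. Soc. 354 (2002), 3771–3787.
- [MM] I. Moerdijk, J. Mrčun, *On the integrability of subalgebroids*, arXiv:math/0406558.
- [MM2] I. Moerdijk, J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.
- [Mo] P. Molino, *Étude des feuilletages transversalement complets et applications*, Ann. Sci. École Norm. Sup. 10 (1977), 289–307.
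- [RSS] D. Repovš, A. B. Skopenkov, E. V. Ščepin, *$C^1$-homogeneous compacta in $\mathbb R^n$ are $C^1$-submanifolds of $\mathbb R^n$*, Proc. Amer. Math. Soc. 124 (1996), 1219–1226.
- [Se] J.-P. Serre, *Lie Algebras and Lie Groups*, Lecture Notes in Math. 1500, Springer, 1992.
- [Su] H. J. Sussmann, *A generalization of the closed subgroup theorem to quotients of arbitrary manifolds*, J. Differential Geom. 10 (1975), 151–166.
- [Wi] A. Wilkinson, *The cohomological equation for partially hyperbolic diffeomorphisms*, Astérisque 358 (2013); arXiv:0809.4862.
- [Za] M. Zambon, with I. Androulidakis, *Singular subalgebroids*, arXiv:1805.02480.
- [Zh] L. Zhang, *A generalization of Molino's theory to Riemannian groupoids*, arXiv:2609.23341.
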